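# On the Validity of Posterior Variances as Conditional Prediction Errors in Mixed Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional mean squared error (CMSE) of a small area predictor is usually estimated by a posterior variance, computed under a model for the random effects that may be wrong. We determine when this is justified, allowing the random effects to have any distribution and any dependence. For normal sampling errors, the posterior variance is consistent for the CMSE if and only if the excess risk $R$ of the predictor over the best predictor tends to zero. Its error, under a loss that is quadratic near zero, is at most of order $R\log(1/R)\{\log\log(1/R)\}^2$, and no estimator improves this order. Conversely, an expected understatement $U$ of the CMSE forces $R\le\{1+o(1)\}/\{2\log(1/U)\}$, with a sharp constant. Among the six natural exponential families with quadratic variance functions, optimal prediction implies a correct posterior variance in all but the binomial. A model that never understates the CMSE must be optimal only in the normal family. Sharp error bounds are also obtained for Poisson and binomial data.

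## 1. Introduction

A model-based small area estimate is published together with a measure of its error. The traditional measure is the unconditional mean squared error (MSE), whose estimation was developed by Prasad and Rao (1990). Since it averages over data that were not observed, Booth and Hobert (1998) proposed the conditional MSE. Sugasawa and Kubokawa (2016) derived second-order unbiased estimators of the CMSE in conjugate mixed models based on natural exponential families with quadratic variance functions (NEF-QVF), with bounded sample sizes in the areas. They showed that the two measures can differ in the leading term.

The leading term of these CMSE estimators is the posterior variance under a parametric model that is assumed to be true. Some inferences tolerate a wrong distribution for the random effects; see Lahiri and Rao (1995) for the unconditional MSE, and McCulloch and Neuhaus (2011) for point prediction. Vu, Hui, Muller and Welsh (2026), on the other hand, found that shrinkage and prediction errors can be sensitive to it. This leaves a basic question: what must a model get right for its posterior variance to be the conditional prediction error?

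Nonparametric empirical Bayes theory provides many bounds on the excess risk of predictors; see Jiang and Zhang (2009), Chen and Wu (2026) and Ignatiadis and Kankanala (2026). Kang, Polyanskiy and Teh (2026) studied the estimation of other posterior expectations for independent and identically distributed effects. The closest precursor of our upper bound is Ghosh, Ignatiadis, Koehler and Lee (2025), who control derivatives of differences of posterior means for bounded normal means. We know of no earlier bound that covers arbitrary true and fitted models, and of no converse.

We show that, for normal sampling errors, a model reports the right CMSE exactly when it predicts optimally. Both implications come with sharp rates, and the constants do not depend on the number of areas, the true model or the fitted model. Every excess risk bound for a Bayesian procedure therefore validates its posterior variance. In the other direction, no Bayesian model can make up for suboptimal prediction by reporting conservative errors.

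Section 2 formulates the problem and settles its exact version for all six NEF-QVF. Section 3 gives the sharp bounds for normal, Poisson and binomial data, treats predictors that are not Bayesian, and presents examples. Section 4 contains concluding remarks. Two technical proofs are placed in the Appendix.

## 2. Posterior Variance and Conditional MSE in General Mixed Models

We fix one of $m$ areas and omit its index. Let $\xi$ be its mean and $y$ its direct estimate. Let $W$, with values in a standard Borel space, collect the remaining data, such as covariates and the direct estimates of the other areas.

**Assumption 2.1.** Given $(\xi,W)$, the variable $y$ has the NEF-QVF density
$$\exp[n\{\theta y-\psi(\theta)\}+c(y,n)],\qquad \xi=\psi'(\theta),$$
where $n$ is known.

By Morris (1982), up to affine transformations, the variance function is $1$, $x$, $x-x^2$, $x+x^2$, $x^2$ or $1+x^2$. These are the normal, Poisson, binomial, negative binomial, gamma and hyperbolic secant families. We allow $\xi=0$ in the Poisson family and $\xi\in\{0,1\}$ in the binomial family.

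The *true model* is the joint distribution of $(\xi,W)$, and it is arbitrary. Let $G=G_W$ be the conditional distribution of $\xi$ given $W$, and put
$$\delta=E[\xi\mid y,W],\qquad V={\rm Var}(\xi\mid y,W).$$
For a predictor $d=d(y,W)$, write $h=d-\delta$. Its conditional MSE and its excess risk are
$$
{\rm CMSE}=E[(d-\xi)^2\mid y,W]=V+h^2,\qquad R=E[h^2]. \tag{2.1}
$$
Conditioning on $y$ alone, as in Sugasawa and Kubokawa (2016), is covered in Corollary 3.1.

A *working model* is a prior $H=H_W$ that the analyst uses in place of $G_W$. It yields a posterior mean $d(y,W)$ and a posterior variance $v(y,W)$. Every hierarchical Bayes analysis with the given sampling distribution has this form, with $H_W$ the posterior distribution of $\xi$ given $W$. So does every empirical Bayes analysis whose prior is fitted to the other areas.

**Assumption 2.2.** The working posterior is defined at every $y$ in the sample space, $d$ and $v$ are finite and measurable, $V$ is finite, and $R<\infty$. The prior $H$ is a probability measure, except that it may be improper in the normal case.

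All expectations are under the true model. The expected understatement of the CMSE is
$$U=E[({\rm CMSE}-v)_+].$$
It is the supremum of $E[\{(d-\xi)^2-v\}1_S]$ over events $S$ that can be recognized from the data. Thus $U=0$ means that the reported error is conservative under every rule for selecting areas.

**Theorem 2.1.** *Suppose that Assumptions 2.1 and 2.2 hold.*

*(i) In every NEF-QVF other than the binomial, $R=0$ implies $v={\rm CMSE}$ almost surely. In the binomial family this fails for every $n$.*

*(ii) In the normal family, $U=0$ implies $R=0$. In each of the other five families this fails.*

*Proof.* (i) Fix $W$, and put $z=ny$ and $M(z)=\int e^{\theta z-n\psi(\theta)}dG$. It suffices to show that the function $\delta$ determines $V$. For the first four families below this is classical; see Robbins (1956), Cacoullos and Papageorgiou (1983, 1984) and Efron (2011).

In the normal and Poisson families, respectively,
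$$
V(z)=\delta'(z),\qquad V(z)=\delta(z)\{\delta(z+1)-\delta(z)\}. \tag{2.2}
$$
In the negative binomial family, $e^\theta=\xi/(1+\xi)$, so that $M(z+1)\{1+\delta(z+1)\}=M(z)\delta(z)$. In the gamma family, $\theta=-1/\xi$, so that $(\log\delta M)'=-1/\delta$. In both cases $\delta$ determines $M$ up to a factor. Since $M$ is a moment sequence on $(0,1)$ or a Laplace transform, $G$ is determined.

In the hyperbolic secant family, $\xi=\tan\theta$ with $|\theta|<\pi/2$. Since $1/\cos\theta\le1+|\xi|$, the function
$$\Lambda(z)=\int e^{\theta z-n\psi(\theta)}(\cos\theta)^{-1}dG$$
is entire. Its real part is positive for $|{\rm Im}\,z|\le1$, and $\Lambda(z+i)=M(z)\{1+i\delta(z)\}$ for real $z$. Hence $\arg\Lambda$ is a bounded harmonic function on $0\le{\rm Im}\,z\le1$ with boundary values $0$ and $\arctan\delta$. Such a function is unique. It determines $\Lambda$ up to a factor, and therefore $G$.

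The binomial assertion is contained in Theorem 3.6.

(ii) The normal assertion is contained in Theorem 3.2.

In the Poisson family, let $G$ and $H$ be gamma distributions with common rate $\nu$ and shapes $\alpha$ and $\alpha+1$. Then $h=1/(n+\nu)$, while $v=(z+\alpha+1)/(n+\nu)^2={\rm CMSE}$.

In the binomial, negative binomial and gamma families, let $G$ be a point mass at an interior point $a$. Let $H$ move a mass $\eta$ to an interior point $a'<a$. Since $y\ge0$, the likelihood ratio of $a'$ to $a$ is bounded. For small $\eta$, the working posterior probability $\pi$ of $a'$ is therefore at most $1/2$ for all $y$. Then
$$v=\pi(1-\pi)(a-a')^2\ge\pi^2(a-a')^2={\rm CMSE}=h^2>0.$$

In the hyperbolic secant family, the prior with density proportional to $\cos^\nu\theta$ has posterior mean $z/N$ and posterior variance $(1+z^2/N^2)/(N-1)$, where $N=n+\nu$. Take $\nu=3$ for $G$ and $\nu=3-\eta$ for $H$. Then $v-V\ge c_n\eta z^2$ and $h^2\le C_n\eta^2z^2$ for positive constants $c_n,C_n$. So $U=0<R$ for small $\eta>0$. $\Box$

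## 3. Sharp Error Bounds for Normal, Poisson and Binomial Data

A fitted model has small but positive excess risk, so we need quantitative forms of Theorem 2.1. Below, $c$ and $C$ are positive absolute constants that may change from line to line.

### 3.1 Normal sampling errors

After rescaling, $y=\xi+Z$, where $Z$ is independent of $(\xi,W)$ and has the standard normal density $\phi$ and distribution function $\Phi$. Primes denote derivatives in $y$ with $W$ fixed. By (2.1) and (2.2),
$$
v-{\rm CMSE}=h'-h^2. \tag{3.1}
$$

We measure errors by $\ell(x)=\min(x^2,|x|)$. This loss satisfies $\ell(x+x')\le4\{\ell(x)+\ell(x')\}$ and $E|X|\le\{E\ell(X)\}^{1/2}+E\ell(X)$. Define the increasing function
$$\omega(r)=rL(\log L)^2,\qquad L=\max\{3,\log(1/r)\},\qquad \omega(0)=0.$$

Call $g$ a *tilted mean* if $g=(\log M)'$ for a moment generating function $M$ that is finite on the real line. Tilted means are smooth and nondecreasing, and both $d$ and $\delta$ are tilted means in $y$. The following local inequality is proved in Appendix A. Its proof follows the strategy of Chen and Wu (2026), which combines polynomial approximation with a Bernstein-type inequality. They obtained the factor $L(\log L)^2$ in a different upper bound, of excess risk by Hellinger distance for sub-Gaussian priors.

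**Lemma 3.1.** *Let $\tau\ge1$, and let $g_1,g_2$ be tilted means with $|g_1|,|g_2|\le1$ on $[-2\tau,2\tau]$. Then $g=g_1-g_2$ satisfies*
$$\int_{-1/2}^{1/2}g'(u)^2du\le C(\log2\tau)^2\int_{-\tau}^{\tau}g(u)^2e^{-2|u|}du+Ce^{-4\tau}.$$

**Theorem 3.1.** *For every true model and every working model,*
$$E\,\ell(v-V)\le C\omega(R),\qquad E\,\ell(v-{\rm CMSE})\le C\omega(R).$$

*Proof.* Since $\ell(h^2)\le h^2$, the second bound follows from the first. We condition on $(\xi,W)$, so that the weight is Gaussian whatever the true model is. Put
$$\bar d(t)=d(\xi+t,W)-\xi,\qquad \bar\delta(t)=\delta(\xi+t,W)-\xi.$$
These are tilted means. In this proof and the next, write $h=\bar d-\bar\delta$ and $\mathcal R=\int h^2\phi$, so that $E\mathcal R=R$. Fix $B\ge3$ and put $b=8B$.

*Step 1: localization.* Let $X=\delta-\xi=Z-E[Z\mid y,W]$. The Cauchy–Schwarz and Jensen inequalities give $Ee^{sX}\le e^{2s^2}$, whence $P(|X|>x)\le2e^{-x^2/8}$.

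Call $(\xi,W)$ good if $|\bar\delta|\le b/2$ on $I=[-B,B]$, and bad otherwise. For a bad pair, monotonicity gives $|X|>4B$ on $\{Z>B\}$ or on $\{Z<-B\}$. Therefore
$$
P({\rm bad})\le 2e^{-2B^2}/\Phi(-B)\le Ce^{-B^2}. \tag{3.2}
$$
For a good pair let $J=\{t\in I:|\bar d(t)|\le b\}$, and for a bad pair let $J$ be empty. Put $\rho(t)=b\,{\rm dist}(t,\mathbb R\setminus J)$.

For a good pair, $|h|\ge b/2$ on $I\setminus J$. Also $\phi(t)\le e^{b|t-t'|}\phi(t')$ for $t,t'\in I$. If $J$ is nonempty, it is an interval $[\alpha,\beta]$, and
$$
\phi(\alpha)+\phi(\beta)\le C\{\mathcal R/b+\phi(B)\}. \tag{3.3}
$$
Indeed, if $\alpha\ge-B+1/b$, integration over $[\alpha-1/b,\alpha]$ gives $\mathcal R\ge b\phi(\alpha)/(4e)$. Otherwise $\phi(\alpha)\le e\phi(B)$. The endpoint $\beta$ is treated in the same way.

*Step 2: the interior of $J$.* If $\rho(t)\ge2$, apply Lemma 3.1 with $\tau=\rho(t)/2$ to the tilted means $u\mapsto\bar d(t+u/b)/b$ and $u\mapsto\bar\delta(t+u/b)/b$. Since $\rho\le b^2$,
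$$
\int_{-1/2}^{1/2}h'(t+u/b)^2du\le Cb^2(\log b)^2\int_{-\tau}^{\tau}h(t+u/b)^2e^{-2|u|}du+Cb^4e^{-2\rho(t)}.
$$
Multiply by $\phi(t)$ and integrate over $\{\rho\ge2\}$. The left side is then at least $c\int_{\rho\ge3}h'^2\phi$. In the first term on the right, use $\phi(t)\le e^{|u|}\phi(t+u/b)$. In the second, use $\phi(t)\le e^{\rho(t)}\{\phi(\alpha)+\phi(\beta)\}$, $\int_Je^{-\rho}\le2/b$ and (3.3). This gives
$$
\int_{\rho\ge3}h'^2\phi\le C\{b^2(\log b)^2\mathcal R+b^3\phi(B)\}. \tag{3.4}
$$

*Step 3: the rest of the line.* Let $A=\{\rho<4\}$ and $\chi=\min\{1,(4-\rho)_+\}$, so that $|\chi'|\le b$. Monotonicity gives $|h'|\le\bar d'+\bar\delta'$. Since $\bar d$ and $\bar\delta$ are monotone and almost surely in $L^2(\phi)$, we may integrate by parts:
$$
\begin{aligned}
\int_{\rho<3}|h'|\phi&\le\int\chi(\bar d'+\bar\delta')\phi\le\int_A(b+|t|)(|h|+2|\bar\delta|)\phi\\
&\le\mathcal R+C\int_A(b^2+t^2+\bar\delta^2)\phi.
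\end{aligned} \tag{3.5}
$$
For a good pair, $I\setminus J$ has $\phi$-mass at most $4\mathcal R/b^2$, and $A\cap J$ lies within $4/b$ of the endpoints of $J$. By (3.3), the part of the last integral over $A\cap I$ is at most $C\{\mathcal R+b\phi(B)\}$.

By (3.2) and the Cauchy–Schwarz inequality, the remaining parts have expectation at most
$$E[(b^2+Z^2+X^2)1\{{\rm bad\ or\ }|Z|>B\}]\le Cb^2e^{-B^2/4}.$$
Adding (3.4) and (3.5) and taking expectations, we obtain
$$E\,\ell(v-V)\le C\{B^2(\log B)^2R+B^3e^{-B^2/4}\}.$$
Take $B^2=9\max\{3,\log(1/R)\}$, or let $B\to\infty$ if $R=0$. $\Box$

We turn to the converse. By (3.1), a model that never understates the CMSE satisfies $h'\ge h^2$. This inequality has no nonzero solution on the whole line, a fact familiar from admissibility theory (Stein, 1956). The next theorem is its sharp stable form.

**Theorem 3.2.** *We always have $R\le2U+1$, and $U=0$ implies $R=0$. As $U\to0$,*
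$$R\le\frac{1+o(1)}{2\log(1/U)}$$
*uniformly over true and working models. These bounds hold more generally for any predictor that is locally absolutely continuous in $y$, with $v=d'$. There are true and working models along which $U\to0$ and $2R\log(1/U)\to1$.*

*Proof.* Condition on $(\xi,W)$. Put $q=(h^2-h')_+$ and $\mathcal U=\int q\phi$, so that $E\mathcal U=U$. For compactly supported Lipschitz $\chi$ with $0\le\chi\le1$, integration by parts gives
$$\int\chi^2h^2\phi\le\mathcal U+\int\chi^2h'\phi=\mathcal U-\int\chi h(2\chi'-t\chi)\phi.$$
Hence
$$
\int\chi^2h^2\phi\le2\mathcal U+\int(2\chi'-t\chi)^2\phi. \tag{3.6}
$$
Truncation and Fatou's lemma remove the restriction on the support. The choice $\chi=1$ gives $\mathcal R\le2\mathcal U+1$.

Let $T\ge4$, and suppose that $\mathcal U\le\phi(T)/T^2$. Then $\int_{-T}^Tq\le T^{-2}$. If $|t_0|<T$ and $h(t_0)>T^{-2}$, put
$$g(t)=h(t_0)-T^{-2}+\int_{t_0}^th^2.$$
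On $[t_0,T]$ we have $h\ge g>0$, so $g'\ge g^2$. It follows that $1/g(t_0)\ge T-t_0$. Applying the same argument to $-h(-t)$, we get
$$|h(t)|\le T^{-2}+(T-|t|)^{-1},\qquad |t|<T.$$
Use this bound for $|t|\le\sqrt T$. For $|t|>\sqrt T$, use (3.6) with $\chi=\min\{1,(|t|-\sqrt T+1)_+\}$. The result is
$$\mathcal R\le\{T^{-2}+(T-\sqrt T)^{-1}\}^2+2\mathcal U+Ce^{-T/4}.$$

On the event $\mathcal U>\phi(T)/T^2$ we use $\mathcal R\le2\mathcal U+1$. By Markov's inequality,
$$R\le\{T^{-2}+(T-\sqrt T)^{-1}\}^2+2U+Ce^{-T/4}+UT^2/\phi(T).$$
If $U=0$, let $T\to\infty$. Otherwise choose $T$ by $U=\phi(T)/T^5$. Then $T^2\sim2\log(1/U)$, and the bound follows.

For sharpness, let $\xi=0$, and let $H$ have density proportional to $\exp(x^2/2-Tx)$ on $[0,K]$, where $K=T^2$. With $\lambda=T-y$, the working posterior is a truncated exponential distribution, and
$$d=\frac1\lambda-\frac K{e^{\lambda K}-1},\qquad v=\frac1{\lambda^2}-\frac{K^2e^{\lambda K}}{(e^{\lambda K}-1)^2},\qquad {\rm CMSE}=d^2.$$
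Thus $|d^2-v|\le CK^2e^{-K}$ for $y\le T-1$, and $|d^2-v|\le K^2$ for all $y$. Hence $U\le\exp[-\{1+o(1)\}T^2/2]$. Since $Td(y)\to1$ for each $y$, Fatou's lemma gives $\liminf T^2R\ge1$. $\Box$

**Corollary 3.1.** *Along any sequence of true and working models with normal sampling errors,*
$$R\to0\iff E|v-{\rm CMSE}|\to0\iff U\to0.$$
*If $W$ is independent of $(\xi,y)$, this equivalence and Theorem 3.1 also hold with the CMSE replaced by $E[(d-\xi)^2\mid y]$.*

*Proof.* The first assertion combines Theorems 3.1 and 3.2. Under independence, $E[(d-\xi)^2\mid y]=V+E[h^2\mid y]$, which is within $2R$ of the CMSE in $L^1$. It remains to show that $R\to0$ when $U^\circ=E(E[h^2\mid y]-h')_+\to0$.

Let $d^\circ(y)$ be the average of $d(y,W)$ over $W$, and put $h^\circ=d^\circ-\delta$. Since $d$ is monotone and $R<\infty$, the function $d^\circ$ is finite. By Tonelli's theorem it is locally absolutely continuous, with derivative $E[v\mid y]$. Jensen's inequality gives $E\{(h^\circ)^2-(h^\circ)'\}_+\le U^\circ$, so $E(h^\circ)^2\to0$ by Theorem 3.2. Gaussian integration by parts now gives
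$$R\le U^\circ+E(h^\circ)'=U^\circ+E[Zh^\circ]\to0.\qquad\Box$$

The rate in Theorem 3.1, including the iterated logarithm, cannot be improved by any estimator of the CMSE. The proof is in Appendix B.

**Theorem 3.3.** *For every sufficiently small $r>0$ there are distributions $G_0,G_1$ with the following property. Let $m\le1/r$ independent areas have means drawn from $G_k$, where $k\in\{0,1\}$, and let $H=G_0$. Then $R\le r$ for both values of $k$, and every statistic $\hat v$ based on all $m$ areas satisfies*
$$\max_{k}E_k\,\ell(\hat v-{\rm CMSE})\ge c\,\omega(r).$$

The same rate is attainable for predictors that do not come from a working model.

**Theorem 3.4.** *Let $d_0$ be any predictor with $\int d_0(y,w)^2\phi(y-x)dy<\infty$ for all $x$ and $w$. There is a working model, constructed from $d_0$ alone, such that under every true model its posterior mean has no larger MSE than $d_0$, and*
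$$E\,\ell\{v-{\rm CMSE}(d_0)\}\le C\omega\{R(d_0)\}.$$

*Proof.* We use the following theorem of Sacks (1963) and Brown (1971, Theorem 3.1.1). Every admissible estimator of a normal mean under squared error agrees almost everywhere with the posterior mean of a measure $H$ for which $\int\phi(y-x)H(dx)<\infty$ for all $y$.

Let $K_w$ be the set of $g\in L^2(\phi)$ whose risk at every mean $x$ is at most that of $d_0(\cdot,w)$. This set is nonempty, convex and, by Fatou's lemma, closed. Let $d(\cdot,w)$ be its unique element of least norm. The squared norm is the risk at $x=0$, so uniqueness shows that $d(\cdot,w)$ is admissible. It is therefore the posterior mean of some $H_w$.

Risk functions are lower semicontinuous in $x$, and that of $d_0$ is continuous. So rational $x$ suffice to define $K_w$, and its graph is Borel. By the projection theorem, the least norms over $K_w$ and over its intersection with any closed ball are universally measurable in $w$. Hence so are $d$ and $v=d'$.

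Averaging the risk inequality gives $R(d)\le R(d_0)$. Since $E|{\rm CMSE}(d_0)-V|=R(d_0)$, Theorem 3.1 completes the proof. $\Box$

### 3.2 Poisson and binomial data

For Poisson data we absorb the exposure into $\xi$, so that the count $z$ is Poisson with mean $\xi$ given $(\xi,W)$. This covers the Poisson-gamma model and Poisson models with log-normal, spatial or crossed random effects.

Let $d$ be any predictor and let $L\ge1$. Let $\tilde d(z)$ be $d(z,W)$ truncated to $[0,2z+2L]$. Formula (2.2) suggests the estimator
$$\hat v_L=\tilde d(z)\{\tilde d(z+1)-\tilde d(z)\}_+,$$
which requires only one refit, with one count added to the area.

**Theorem 3.5.** *Let $\mu^2=Ez^2$ and $\varepsilon=R^{1/2}+3e^{-L/2}$. For every true model and every predictor,*
$$E|\hat v_L-{\rm CMSE}|\le(7\mu+8L)\varepsilon+2\varepsilon^2.$$
*In particular, if $\mu\le2$ and $R\le r\le1/e$, the choice $L=\log(1/r)$ gives an error of at most $Cr^{1/2}\log(1/r)$. For small $r$, no statistic based on $m\le r^{-1/2}$ areas improves this order uniformly under these conditions.*

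*Proof.* Since $E[e^{\xi/2-z}\mid\xi,W]\le1$, we have $P(\xi>2z+2L+x)\le e^{-L-x/2}$. Jensen's inequality gives $E(\delta-2z-2L)_+^2\le8e^{-L}$. Thus $g=|\tilde d-\delta|$ satisfies $Eg^2\le\varepsilon^2$. By (2.2),
$$|\hat v_L-V|\le\delta(z)g(z+1)+\tilde d(z+1)g(z)+2\tilde d(z)g(z)+g(z)^2.$$
The identity of Robbins (1956) gives $E[\delta(z)g(z+1)]=E[zg(z)]$. Hence
$$E|\hat v_L-V|\le E[(7z+6L+2)g]+\varepsilon^2.$$
The upper bound follows from the Cauchy–Schwarz inequality and $E|{\rm CMSE}-V|=R$.

For the lower bound, put $a=\frac14\log(1/r)$, $\eta_0=a^{-2}$ and $\eta_1=\eta_0+r^{1/4}/(8a)$. Let $G_k$ put mass $\eta_k$ at $a$ and the rest at $0$. Then $\mu\le2$ for small $r$. The posterior means are $\delta_k(z)=a$ for $z\ge1$, and
$$\delta_k(0)=\frac{a\eta_ke^{-a}}{1-\eta_k+\eta_ke^{-a}}.$$
Differentiation in $\eta$ shows that $r^{1/2}/8\le\delta_1(0)-\delta_0(0)\le r^{1/2}/2$. So $d=\delta_0$ has $R\le r$ under both models. At $z=0$, its two conditional MSEs differ by
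$$\{a-2\delta_0(0)\}\{\delta_1(0)-\delta_0(0)\}\ge car^{1/2}.$$
The event $z=0$ has probability at least $1/2$ under both models. The $\chi^2$ divergence of the marginals is at most $(\eta_1-\eta_0)^2/\{\eta_0(1-\eta_0)\}\le r^{1/2}$. Inequality (B.1) of the Appendix completes the proof. $\Box$

For binomial data, an error remains even when the predictor is exactly optimal.

**Theorem 3.6.** *Let $z$ be ${\rm Bin}(n,\xi)$ given $(\xi,W)$. There is a constant $C_n$, depending only on $n$, such that for all true and working models*
$$E|v-{\rm CMSE}|\le2^{-n-2}+C_nR^{1/2}.$$
*Equality is attained with $R=0$. Moreover, for any $m$, every statistic has absolute error at least $2^{-n-3}$ in expectation under one of two models that share the best predictor $d$.*

*Proof.* Since $R\le1$, it suffices to fix $W$ and prove $E|v-V|\le2^{-n-2}+C_n\varepsilon$, where $\varepsilon=E|h|$. Let
$$a_G(z)=\int x^z(1-x)^{n-z}dG,\qquad \gamma=\int x(1-x)dG.$$

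Suppose first that $\gamma\le4^{-n-1}$. We have $V\le\min(\delta,1-\delta)$, $v\le\min(d,1-d)$ and $a_G\min(\delta,1-\delta)\le\gamma$. Therefore $E|v-V|\le2^n\gamma+\varepsilon$, as required.

Suppose next that $\gamma>4^{-n-1}$. By Jensen's inequality, $a_G$, $\delta$ and $1-\delta$ are all at least $\gamma^{n+1}$. Hence $d(z)=\delta(z)+O_n(\varepsilon)$ for every $z$. Since $|v-V|\le1/4$, we may assume that $\varepsilon$ is small in terms of $n$. The relations
$$\frac{a_G(z+1)}{a_G(z)}=\frac{\delta(z)}{1-\delta(z+1)},\qquad\sum_z\binom nz a_G(z)=1,$$
and their analogues for $H$, give $a_H=a_G+O_n(\varepsilon)$ and $a_Hd=a_G\delta+O_n(\varepsilon)$. Thus the moments of $G$ and $H$ up to order $n+1$ agree within $O_n(\varepsilon)$.

Let $D$ be the difference of their moments of order $n+2$. Since $a_GV=\int x^{z+2}(1-x)^{n-z}dG-a_G\delta^2$, we get $a_G|v-V|=|D|+O_n(\varepsilon)$ for every $z$. Consequently,
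$$
E|v-V|=2^n|D|+O_n(\varepsilon). \tag{3.7}
$$
The monic Chebyshev polynomial of degree $n+2$ on $[0,1]$ has supremum norm $2^{-2n-3}$. Hence $|D|\le4^{-n-1}+O_n(\varepsilon)$, which proves the upper bound.

Now put $N=n+2$. Let $G_0$ and $G_1$ be the distributions of $\{1+\cos(\pi j/N)\}/2$, with $j$ uniform on the even and on the odd elements of $\{0,\ldots,2N-1\}$, respectively. The Chebyshev polynomials of degrees $1,\ldots,N-1$ have mean zero under both, while that of degree $N$ has means $1$ and $-1$. So the two models have the same distribution of the data and the same best predictor, and $|D|=4^{-n-1}$. By (3.7), their posterior variances are $2^{-n-2}$ apart in $L^1$. Both remaining assertions follow. $\Box$

### 3.3 Examples

**[1] Fay–Herriot model with non-normal random effects.** Let the areas be independent, and let $\xi$ have a known mean and variance $A$. The normal working model reports $v=A/(A+1)$. This equals the unconditional MSE of the linear predictor whatever the distribution of $\xi$ is. But $\delta=M'/M$ determines $G$, so $R>0$ unless $G$ is normal. By Theorem 3.2, the formula understates the CMSE with positive probability under every non-normal distribution. The same is true of any other working prior different from $G$, however diffuse.

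**[2] Dependent areas and aggregates.** Let $\mathbf y=\boldsymbol\xi+\boldsymbol\varepsilon$, where $\boldsymbol\varepsilon\sim N_m(0,\Sigma)$ is independent of $\boldsymbol\xi$ and $\Sigma$ is known and nonsingular. For a nonzero vector $\mathbf a$, Assumption 2.1 holds with
$$\xi=\mathbf a^t\boldsymbol\xi,\qquad y=\mathbf a^t\mathbf y,\qquad W=\mathbf y-\Sigma\mathbf a\,y/(\mathbf a^t\Sigma\mathbf a).$$
Any proper prior on $\boldsymbol\xi$, including spatial, temporal and Dirichlet process priors, is a working model. Thus Theorems 3.1 and 3.2 apply to each area mean, regional total and contrast, in units of its sampling variance and with constants free of $m$.

**[3] Nonparametric empirical Bayes.** Let the area means be independent with a common sub-Gaussian distribution, and let the sampling variances equal one. Let $H_W$ be the nonparametric maximum likelihood estimator computed from the other areas. Chen and Wu (2026) proved that $R=O\{m^{-1}(\log m)^3(\log\log m)^2\}$. By Theorem 3.1, the uncorrected plug-in posterior variance satisfies
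$$E\,\ell(v-{\rm CMSE})=O\{m^{-1}(\log m)^4(\log\log m)^4\}.$$

## 4. Concluding Remarks

With normal sampling errors, a Bayesian model that predicts nearly optimally needs no separate justification for its posterior variance. The price of passing from prediction to the CMSE is exactly the factor $\log(1/R)\{\log\log(1/R)\}^2$. A model whose excess risk stays positive must understate the CMSE on a recognizable set of data, even if its unconditional MSE is correct. For Poisson data, good prediction still yields a good estimate of the CMSE, but a correct CMSE does not certify the predictor. For binomial data, the worst-case discrepancy under optimal prediction is $2^{-n-2}$.

The results have several limits. The sampling distribution is assumed known. The bounds concern the error of the CMSE estimator averaged over the data, and they do not assert second-order unbiasedness. Theorem 3.4 uses an infinite-dimensional convex program, and the constant $C_n$ in Theorem 3.6 has not been optimized. For the negative binomial, gamma and hyperbolic secant families we have proved only the exact statements of Theorem 2.1.

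## Appendix A. Proof of Lemma 3.1

Write $\|P\|^2=\frac12\int P(x)^2{\rm sech}(\pi x/2)dx$. We first show that, for polynomials of degree at most $N$,
$$
\|P'\|\le(1+\log N)\|P\|,\qquad \|xP\|\le(2N+1)\|P\|. \tag{A.1}
$$
The logarithmic order for exponential weights is due to Nevai and Totik (1986). We give a short proof using the Meixner–Pollaczek polynomials, defined by
$$
\Gamma(x,s)=(1+s^2)^{-1/2}e^{x\arctan s}=\sum_{j\ge0}p_j(x)s^j. \tag{A.2}
$$
The weight has moment generating function $1/\cos t$. Hence the inner product of $\Gamma(\cdot,s)$ and $\Gamma(\cdot,s')$ is $1/(1-ss')$, and the $p_j$ are orthonormal. Differentiating (A.2) in $x$ and in $s$ gives
$$
p_j'=\sum_{l\ge0}\frac{(-1)^l}{2l+1}p_{j-2l-1},\qquad xp_j=(j+1)p_{j+1}+jp_{j-1}, \tag{A.3}
$$
where terms with negative indices vanish. Each shift of the index has operator norm at most one, and (A.1) follows.

Write $g_j=M_j'/M_j$ with $M_j(0)=1$, and put
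$$M=M_1M_2,\qquad F=gM=M_1'M_2-M_1M_2'.$$
On $[-2\tau,2\tau]$ we have $e^{-2|u|}\le M(u)\le e^{2|u|}$ and $|M'/M|\le2$. The $M_j$ are entire, and $|M_j(\zeta)|\le M_j({\rm Re}\,\zeta)\le e^{2\tau}$ for $|\zeta|\le2\tau$. Cauchy's estimate gives $|F|\le2e^{4\tau}$ on $|\zeta|\le\tau$. So the $j$th Taylor coefficient of $F$ has modulus at most $2e^{4\tau}\tau^{-j}$.

Let $P$ be the Taylor polynomial of $F$ of degree $N=\lceil10\tau\rceil\le11\tau$. Then
$$
\begin{aligned}
|F-P|+|F'-P'|&\le Ce^{4\tau}2^{-N}\le Ce^{-2\tau}&&\text{for }|u|\le\tau/2,\\
|P(u)|&\le2e^{4\tau}(1+|u|/\tau)^N\le2e^{19|u|}&&\text{for }|u|\ge\tau/2.
\end{aligned}
$$
Splitting the integral at $|u|=\tau/2$, we obtain
$$\int P^2{\rm sech}(50u)du\le C\int_{-\tau}^\tau g^2e^{-2|u|}du+Ce^{-4\tau}.$$
By (A.1) and a change of scale, $\int_{-1/2}^{1/2}P'^2$ is at most $C(\log2\tau)^2$ times the left side. In fact the error terms above are $O(e^{-5\tau})$, because $e^{8\tau}2^{-2N}\le e^{-5\tau}$ and the tail integral is $O(e^{-6\tau})$. They therefore remain $O(e^{-4\tau})$ after multiplication by $(\log2\tau)^2$.

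Finally, $g'=F'/M-gM'/M$. Hence $g'^2\le C(P'^2+g^2+e^{-4\tau})$ on $[-1/2,1/2]$, and the lemma follows. $\Box$

## Appendix B. Proof of Theorem 3.3

We use Le Cam's two-point argument. Suppose that the areas are independent and that $d$ depends only on $y$. Suppose also that the marginals $f_0,f_1$ of $y$ satisfy $\chi^2(f_1,f_0)\le1/m$. The two laws of the other $m-1$ observations then have Kullback–Leibler divergence at most one. By the Bretagnolle–Huber inequality $\int\min(p,q)\ge\frac12e^{-{\rm KL}(p,q)}$, their overlap is at least $1/(2e)$. If $\Delta(y)$ is the difference of the two conditional MSEs, it follows that
$$
\max_kE_k\,\lambda(\hat v-{\rm CMSE})\ge\frac1{4e}\int\lambda(\Delta/2)\min(f_0,f_1) \tag{B.1}
$$
for $\lambda=\ell$ and for $\lambda=|\cdot|$.

*A polynomial with a large second derivative.* Let $K$ be a large integer, and put
$$N=2K+1,\qquad a=10N,\qquad P=\sum_{j=0}^K(-1)^jp_{2j+1}.$$
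Then $P$ is odd and $\|P\|^2=K+1$. By (A.3), the coefficient of $p_{2j+1}$ in $P''$ has absolute value
$$\sum_{l+l'\le K-j-1}\frac1{(2l+1)(2l'+1)}.$$
This is at least $c(\log N)^2$ for $j<K/2$. Hence
$$
\|P''\|\ge c(\log N)^2\|P\|. \tag{B.2}
$$
Cauchy's estimate in (A.2) on $|s|=1/2$ gives $|P(\zeta)|\le C2^Ne^{|\zeta|}$ for complex $\zeta$. Bounds of the same form follow for $P'$ and $P''$.

*The two models.* Let $Z'$ be standard normal, and define the real odd polynomial
$$q(\xi)=E\,P\{a(2\xi+i\sqrt2Z')/\pi\}.$$
The preceding estimate gives $|q(\xi)|\le e^{Ca^2}\cosh(a\xi)$. Let $G_0$ and $G_1$ have densities
$$g_0(\xi)=e^{-a^2/2}\phi(\xi)\cosh(a\xi),\qquad g_1=g_0+\eta e^{-a^2/4}q\phi.$$
Thus $G_0$ is the equal mixture of $N(-a,1)$ and $N(a,1)$, and $\int g_1=1$ because $q$ is odd.

Under a standard normal prior, $2\xi$ given $y$ is distributed as $y+\sqrt2Z''$, with $Z''$ standard normal and independent of $Z'$. Also $E(Z''+iZ')^j=0$ for $j\ge1$. With $x=ay/\pi$, the marginals are therefore
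$$f_0(y)=\frac{e^{-(a^2+y^2)/4}}{\sqrt{4\pi}}\cosh(ay/2),\qquad f_1=f_0(1+\eta S),\qquad S(y)=P(x)\,{\rm sech}(\pi x/2).$$
The functions $S$, $S'$ and $S''$ are bounded by $e^{Ca^2}$. So there is an absolute constant $C_1$ such that $\eta\le e^{-C_1a^2}$ makes $|g_1/g_0-1|$, $|\eta S|$ and $|\eta S''|$ at most $1/2$.

Take $d=\delta_0$. Tweedie's formula $\delta_k=y+f_k'/f_k$ and (3.1) give
$$
\delta_1-\delta_0=\frac{\eta S'}{1+\eta S},\qquad \Delta=\frac{\eta S''}{1+\eta S}. \tag{B.3}
$$

*Evaluation of the errors.* Put $\kappa=\sqrt\pi\,a^{-1}e^{-a^2/4}$ and $w(x)=\exp\{-\pi^2x^2/(8a^2)\}$. For any function $Q$,
$$\int\{Q(x)\,{\rm sech}(\pi x/2)\}^2f_0(y)dy=\kappa\|Qw\|^2.$$
By (A.1) and $a=10N$,
$$\|P''w\|^2\ge\|P''\|^2-\frac{\pi^2}{4a^2}\|xP''\|^2\ge\frac12\|P''\|^2.$$
Moreover,
$$S'=\frac a\pi\{P'+O(|P|)\}{\rm sech}\frac{\pi x}2,\qquad S''=\frac{a^2}{\pi^2}\{P''+O(|P'|+|P|)\}{\rm sech}\frac{\pi x}2.$$
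Let $I_j=\int(S^{(j)})^2f_0$ and $\kappa'=\kappa\|P\|^2$. For large $K$, (A.1) and (B.2) yield
$$I_0\le\kappa',\qquad I_1\le C_2\kappa'(a\log N)^2,\qquad I_2\ge c\kappa'(a\log N)^4,$$
with an absolute constant $C_2\ge1$.

Given a small $r$, take the largest $K$ for which $\exp\{-(2C_1+1)a^2\}\ge r$. Then $a^2$ is of order $\log(1/r)$. Define $\eta>0$ by
$$2C_2\eta^2\kappa'(a\log N)^2=r.$$
Since $\kappa'\ge e^{-a^2}$, we have $\eta\le e^{-C_1a^2}$.

By (B.3), the excess risk is zero under $G_0$ and at most $2\eta^2I_1\le r$ under $G_1$. Also $\chi^2(f_1,f_0)=\eta^2I_0\le r$ and $|\Delta|\le1$. The right side of (B.1) with $\lambda=\ell$ is therefore at least
$$c\eta^2I_2\ge cr(a\log N)^2\ge c\,\omega(r).\qquad\Box$$
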